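# Sharp rates for sparsity testing in linear regression, below and above the estimation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax separation distance for testing whether a regression vector is $k$-sparse under standard Gaussian design. The result covers every dimension $p$, every $k\le n/2$ and every size of the alternative. It is sharp up to constants when $k\log(ep/k)=O(n)$, and sharp up to the constant in an exponent beyond that. This closes both gaps in the main theorems of Carpentier and Verzelen in this range. For unknown covariance, they conjectured the squared rate $k\log(p)/n$. We show that this is false for $2k$-sparse alternatives, and true for slightly denser alternatives when $p\ge n^{3/2+\zeta}$.

## 1. Problem and results

We observe $X\in\mathbb R^{n\times p}$, with i.i.d. $N(0,\Sigma)$ rows, and $Y=X\theta+\sigma\varepsilon$, where $\varepsilon\sim N(0,I_n)$ is independent of $X$. Let $d_k(\theta)$ be the Euclidean distance from $\theta$ to the $k$-sparse vectors. For $0\le k<p$ and $1\le\Delta\le p-k$ we test
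$$\|\theta\|_0\le k\qquad\text{against}\qquad \|\theta\|_0\le k+\Delta,\quad d_k(\theta)\ge r\sigma .$$
Fix $\gamma\in(0,1)$. The minimax separation distance is the infimum of the $r$ for which some test has maximal type I and type II errors summing to at most $\gamma$. We consider two settings.

- In the *independent setting*, $\Sigma=I_p$ and $\sigma$ is known. The distance is denoted $\rho$.
- In the *general setting*, $\sigma$ and $\Sigma$ are unknown, and the spectrum of $\Sigma$ lies in $[\eta^{-1},\eta]$ for a fixed $\eta>1$. The distance is denoted $\rho_g$. Clearly $\rho_g\ge\rho$.

Put $\psi_0(s)=s\log(1+\sqrt p/s)$, an increasing function with $\psi_0(0)=0$. Put
$$D=\min(\Delta,k),\qquad \ell=\log(1+k/D),\qquad L=\log(1+k/\sqrt p),\qquad \mathcal E=\frac kn\log\frac{ep}k ,$$
with $\mathcal E=0$ if $k=0$. Define
$$\psi=\begin{cases}\psi_0(\Delta),&k\le\sqrt p,\\ \dfrac{D\ell^2}{\ell+L},&k>\sqrt p,\end{cases}
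\qquad
\Psi=\begin{cases}\min\{\psi,\ \sqrt n+\psi_0(k)\},&k\le\sqrt p,\\ \psi,&k>\sqrt p.\end{cases}$$
We will use the elementary bounds $\Psi\le\Delta\log(ep/\Delta)$ and $\Psi\le n(1+\mathcal E)$.

### Previously known results

In the Gaussian sequence model the squared separation rate is $\psi$ [2]. For regression with $k=0$, see [3–6]. For regression with a composite null, the best bounds I know are those of Carpentier and Verzelen [1]. For $p\ge2n$ and $k\log p+\log^2p\le cn$, they prove
$$n\rho^2\gtrsim\begin{cases}\Psi,&k\le\sqrt p,\\ D\ell^2/\log p,&k>\sqrt p,\end{cases}\qquad n\rho^2\lesssim\min\{\Delta\log p,\ \sqrt n+k\log p\}.$$
They also prove $n\rho^2\lesssim k/\log p$ when $k\ge p^{1/2+\zeta}$. They leave three questions open.

1. These bounds differ by logarithmic factors when $k$ is near $\sqrt p$ or $\Delta$ is slightly below $k$. They conjecture that their lower bound is not sharp.
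2. For $n/\log p\lesssim k<n$, they have an exponential lower bound only if $p\ge Cn^2$, and no upper bound. They conjecture that $\rho$ is "huge" for smaller $p$ too.
3. In the general setting, with $\Delta\ge k\ge\sqrt p$, they obtain $k/\log p\lesssim n\rho_g^2\lesssim k\log p$. They conjecture that the upper bound is the truth.

### New results

**Theorem 1 (independent setting).** Let
$$\mathcal R(a)=\frac\Psi n+e^{a\mathcal E}\min\Big\{\frac\Psi n,\ \frac{\Delta}{k+\Delta}\Big\}.$$
There are $c,C>0$, depending only on $\gamma$, such that for all $n\ge8$ and all $p,k,\Delta$,
$$\rho^2\ge c\,\mathcal R(1/18)\quad\text{if }k\le n,\qquad\qquad \rho^2\le C\,\mathcal R(19)\quad\text{if }k\le n/2 .$$
The upper bound is attained by a test that does not depend on $\Delta$.

Theorem 1 answers question 1: if $k\le n/2$ and $k\log(ep/k)=O(n)$, then
$$\rho^2\asymp\Psi/n,$$
with no excluded regime. For example, at $k=\Delta\asymp\sqrt p\log^2p$ the bounds of [1] place $n\rho^2$ between $k/\log p$ and $k\log p$. The true order is $k/\log\log p$.

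It also answers question 2. For instance, let $n^{1+\zeta}\le p\le n^{2-\zeta}$, $\Delta\ge k$ and $n/\log p\le k\le n/2$. Then $\Psi/n\asymp\mathcal E/\log^2p$, so
$$\frac{e^{\mathcal E/20}}{\log^2p}\lesssim\rho^2\lesssim\frac{e^{20\mathcal E}}{\log^2p}.$$
The conjectured blow-up therefore occurs, but only from $k\asymp n\log\log p/\log p$ onwards. Below a small multiple of this value, $\rho\to0$.

**Theorem 2 (general setting).** Fix $\zeta>0$. Let $n$ be large, $p\ge2n$ and $p^{1/2+\zeta}\le k\le n^{1-\zeta}$. The following hold with constants depending on $\gamma,\eta,\zeta$.

(a) For all $\Delta$,
$$n\rho_g^2\lesssim\min\Big\{\frac{\Delta\log^2(2+k/\Delta)}{\log p},\ k\log p\Big\}.$$

(b) If moreover $p\ge n^{3/2+\zeta}$ and $\Delta\ge k$, then
$$n\rho_g^2\gtrsim\min\Big\{\frac{\sqrt{k\Delta}}{\log p},\ k\log p\Big\}.$$

By Theorem 1, part (a) is sharp for all $\Delta=O(k)$. The conjecture in question 3 is thus false for $k\le\Delta=o(k\log^2p)$. Under the assumption of (b), it is true for $\Delta\ge k\log^4p$.

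**What is not settled.** I do not determine the constant in the exponent of Theorem 1, or an upper bound for $n/2<k<n$. Within the range of Theorem 2, gaps remain for $k\ll\Delta\ll k\log^4p$, and for $\Delta\gg k$ when $p<n^{3/2+\zeta}$. Unlike those of [1], my tests use exhaustive search.

Below, auxiliary symbols are local to each section, and $x_{(i)}$ is the $i$-th largest absolute entry of $x$.

## 2. Proof of the lower bound in Theorem 1

Take $\sigma^2=2$ and $\alpha=(1-\gamma)/5$. We use Le Cam's argument. Suppose two priors give mass at least $1-\alpha$ to the null and to the alternative at separation $r$, respectively. If the two mixtures are within total variation distance $2\alpha$, then $\rho\ge r$.

### 2.1 An effective sample size

A *background* is a pair $(W,N)$, where $W$ is observed and the noise $N\in\mathbb R^n$ has conditional density $h_W$ given $W$. Let $\phi_\tau$ be the density of $N(0,\tau^2I_n)$. The background has *parameters* $(\tau,H_0)$ if
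$$\mathbb E\int h_W^2/\phi_\tau\le e^{H_0}.\tag{1}$$

Let $X$ and $\xi$ be a standard Gaussian matrix and vector, independent of each other and of $(W,N)$. For a prior $\pi$ on the sphere of radius $r$, let $P_\pi$ be the law of $(X,W,Y)$ with $Y=X\theta+\xi+N$ and $\theta\sim\pi$. Let $Q_r$ be the law obtained when $X\theta+\xi$ is replaced by an independent $N(0,(1+r^2)I_n)$ vector.

The next lemma says that this model obeys the usual bounds for a sequence model with about $J$ observations. It uses hypercontractivity in the manner of the level-$d$ inequalities of Boolean analysis [7].

**Lemma 3.** Let $u\ge1$ be an integer and $J\ge n/\tau^2+H_0+2u$. Let $\theta,\theta'$ denote independent draws from the same prior.

(a) If $\pi$ is symmetric, then
$$\mathrm{TV}(P_\pi,Q_r)\le2e^{-u}+\big(\mathbb E\cosh(4J\langle\theta,\theta'\rangle)-1\big)^{1/2}.$$

(b) If $\pi_0,\pi_1$ lie on the same sphere and have the same moments of degree at most $u$, then
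$$\mathrm{TV}(P_{\pi_0},P_{\pi_1})\le2e^{-u}+2^{-u/2}\max_i\big(\mathbb E_{\pi_i}e^{4J|\langle\theta,\theta'\rangle|}\big)^{1/2}.$$

*Proof.* Put $v^2=1+r^2$ and $H=v^2J$, and let $z\sim N(0,I_n)$. Under all the laws considered, $Y$ has conditional density $\bar h_W(y)=\mathbb E_zh_W(y-vz)$ given $W$. Define
$$f(z)=h_W(Y-vz)/\bar h_W(Y).$$
Norms of $f$ are taken in the standard Gaussian measure, so $\|f\|_1=1$.

*Step 1: $\|f\|_2^2\le e^H$ with probability at least $1-2e^{-u}$.* Put $s^2=\tau^2+v^2$. The event $A=\{\bar h_W(Y)\ge e^{-u}\phi_s(Y)\}$ has probability at least $1-e^{-u}$. A Gaussian integral gives
$$\mathbb E_z\big[1/\phi_s(x+vz)\big]=(s/\tau)^{2n}/\phi_\tau(x).$$
Therefore
$$\mathbb E\big[\|f\|_2^21_A\big]\le e^u\,\mathbb E\int\frac{\mathbb E_zh_W(y-vz)^2}{\phi_s(y)}\,dy\le e^u(1+v^2/\tau^2)^ne^{H_0}\le e^{H-u}.$$
Markov's inequality proves the claim.

*Step 2: the conditional law of $X$.* Fix $(W,Y)$ with $\|f\|_2^2\le e^H$. Given $\theta$, the conditional density of $X$ relative to its standard Gaussian law is $F_\theta(X)=\mathbb E_\xi f((X\theta+\xi)/v)$. Under $Q_r$ this density is $1$.

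Let $g_j$ be the squared norm of the degree-$j$ Hermite component of $f$, so that $g_0=1$. Then
$$\mathbb E_X F_\theta F_{\theta'}=G(t):=\sum_{j\ge0}g_jt^j,\qquad t=\langle\theta,\theta'\rangle/v^2 .$$
For $0\le x\le1$, Gaussian hypercontractivity [7, Ch. 11] states that $G(x)\le\|f\|_{1+x}^2$. Interpolating between $L^1$ and $L^2$ gives
$$G(x)\le\|f\|_2^{4x/(1+x)}\le e^{2Hx}.\tag{2}$$
Note that $Ht=J\langle\theta,\theta'\rangle$.

*Step 3: part (a).* By symmetry, the conditional $\chi^2$ divergence is $\mathbb E\sum_{j\ge2\text{ even}}g_jt^j$. If $|t|\le1/H$, the sum is at most $(Ht)^2G(1/H)\le e^2(Ht)^2$. Otherwise it is at most $e^{2H|t|}$. In both cases it is at most $\cosh(4Ht)-1$.

*Step 4: part (b).* Let $M_{ij}=\mathbb E_{\pi_i}(\theta/v)^{\otimes j}$, so that $\|M_{ij}\|^2=\mathbb E_{\pi_i}t^j$. The squared $L^2$ distance between the two conditional densities is
$$\sum_{j>u}g_j\|M_{0j}-M_{1j}\|^2\le4\max_i\mathbb E_{\pi_i}\sum_{j>u}g_j|t|^j .$$
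If $|t|\le1/2$, the inner sum is at most $2^{-u}G(2|t|)$. Otherwise it is at most $e^H$, and $H\ge u$. In both cases it is at most $2^{-u}e^{4H|t|}$. Total variation is at most half the $L^2$ distance, which finishes the proof. ∎

### 2.2 A sparse signal acts as noise

Let $\pi(s,q,r)$ be the following prior on $s$ groups of $q$ coordinates. Independently in each group, one uniformly chosen coordinate equals $\pm r/\sqrt s$ with a random sign, and the others vanish.

**Lemma 4.** Let $W$ be a standard Gaussian $n\times sq$ matrix and $\beta\sim\pi(s,q,r)$. Let $N=W\beta+\xi'$ with $\xi'\sim N(0,I_n)$. If $\tau^2:=1+r^2\le q^{s/(2n)}$, then $(W,N)$ has parameters $(\tau,s/\sqrt q)$.

*Proof.* By Mehler's formula applied to each row, the left side of (1) equals $\mathbb E(1-\langle\beta,\beta'\rangle/\tau^2)^{-n}$. This is the second moment used in [4].

Let $S\sim\mathrm{Bin}(s,1/q)$ count the common positions of $\beta$ and $\beta'$. Then $\langle\beta,\beta'\rangle\le r^2S/s$. Also $1-(1-\tau^{-2})x\ge\tau^{-2x}$ on $[0,1]$. The expectation is thus at most
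$$\mathbb E\,\tau^{2nS/s}\le\mathbb E\,q^{S/2}\le e^{s/\sqrt q}.\qquad∎$$

We record one consequence of Lemma 3(a). If $u$ is a large constant and $c$ a small one, then
$$sq\ge p/4,\quad r^2\le c\,\psi_0(s)/J\quad\Longrightarrow\quad \mathrm{TV}(P_{\pi(s,q,r)},Q_r)\le\alpha.\tag{3}$$
Indeed, $x=4Jr^2/s$ satisfies $x\le8c\log(1+\sqrt{q/s})$, so $\cosh x-1\le32c^2q/s$. Hence
$$\mathbb E\cosh(4J\langle\theta,\theta'\rangle)=\big(1+(\cosh x-1)/q\big)^s\le e^{32c^2}.$$

### 2.3 The priors

We use two backgrounds.

- **(B0)** $W$ is trivial and $N\sim N(0,I_n)$. Here $\tau=1$ and $H_0=0$. Put $k'=k$.
- **(B1)** This is used only when $p\ge8k$ and $2\le k\le n$. Apply Lemma 4 with $s_0=\lfloor k/2\rfloor$, $q_0=\lfloor p/(2k)\rfloor$ and $\tau^2=q_0^{s_0/(2n)}$. The matrix $W$ consists of at most $p/4$ columns of the design, and $\beta$ is the corresponding part of the regression vector. Since $\tau^2\le\sqrt{q_0}$, we have $H_0\le n/\tau^2$. Put $k'=k-s_0$.

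In both cases Lemma 3 applies with $J=2n/\tau^2+2u$. Put $\Psi_1=\psi_0(D)$ if $k\le\sqrt p$, and $\Psi_1=\psi$ otherwise.

**Lemma 5.** Let $1\le k\le n$. If $k>\sqrt p$, assume that $k$ exceeds a large constant. For some $u\lesssim\log(en)$,
$$\rho^2\gtrsim\Psi_1/J\ \text{ in case (B0)},\qquad \rho^2\gtrsim\min\{\Psi_1/J,\ D(\tau^2-1)/k\}\ \text{ in case (B1)}.$$

*Proof.* Both priors consist of the background, some *padding*, and a *signal*. Padding entries are deterministic, very large, and the same under both priors, so they do not affect total variation.

Under the alternative prior there will be exactly $k+D'$ nonzero entries, with $D'\le\Delta$ and $D'\asymp D$. Every nonzero signal entry will have square $\gtrsim\Psi_1/(DJ)$. In case (B1) the nonzero background entries have square $(\tau^2-1)/s_0$. The lemma follows from these properties.

*Case $k\le\sqrt p$.* Take $D'=\min(\Delta,k')$ and $k'-D'$ padding entries. At least $\max(p/2,2D')$ coordinates remain. On them use $\pi(D',q,r)$ for the null and $\pi(2D',q',r)$ for the alternative, with $q,q'$ as large as possible and $r^2=c\,\psi_0(D')/J$. By (3), both mixtures are within $\alpha$ of $Q_r$. This comparison with a third hypothesis is from [1].

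*Case $k>\sqrt p$.* We match moments, following [8, 2]. Let $0<b\le1/2$. The extremal property of Chebyshev polynomials gives, for every polynomial $P$ of degree at most $u$,
$$|P(0)|\le\Big(\frac{1+b}{1-b}\Big)^u\sup_{[b^2,1]}|P|\le e^{3ub}\sup_{[b^2,1]}|P| .$$
By Hahn–Banach, $P(0)=\int P\,dw$ for a signed measure $w$ on $[b^2,1]$ of norm at most $e^{3ub}$. The probability measures
$$\nu_0=(\delta_0+w_-)/\|w_+\|,\qquad \nu_1=w_+/\|w_+\|$$
share their first $u$ moments. Moreover $\nu_0(\{0\})\ge e^{-3ub}$, and $\nu_1$ is supported on $[b^2,1]$.

For a small constant $c_1$ and then a large constant $C_1$, set
$$K=\lfloor k'/2\rfloor,\qquad D'=\min(\Delta,\lfloor c_1K\rfloor),\qquad \Lambda=e^{\ell+L}\ge4,$$
$$u=\lceil C_1\log\Lambda\rceil,\qquad b=\frac{\log(K/D')}{6u},\qquad A^2=\frac{\log\Lambda}{4J}.$$
Then $\log(K/D')\asymp\ell$, $b\le1/2$ and $u\lesssim\log(en)$.

Use $k'-2K+D'$ padding entries. At least $\max(p/2,2K)$ coordinates remain. Form $K$ groups, each consisting of $q\ge\max(1,p/(8K))$ *pairs* of coordinates. Independently in each group, choose one pair uniformly and give it the value
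$$A\big(\pm\sqrt{x/2},\ \pm\sqrt{1-x/2}\,\big),\qquad x\sim\nu_i,$$
with independent random signs. Here $i=0$ for the null and $i=1$ for the alternative. Pairing makes the norm of each group deterministic. Because of the random signs, the moments of degree at most $u$ still agree.

Under $\nu_1$ there are $2K$ nonzero signal entries. Each has square at least $A^2b^2/2\asymp\ell^2/((\ell+L)J)$. Under $\nu_0$, the number of groups with $x=0$ is binomial with mean at least $\sqrt{KD'}\ge D'/\sqrt{c_1}$. For small $c_1$, this number is at least $D'$ with probability at least $1-\alpha$, and then $\|\theta\|_0\le k$.

It remains to bound total variation. Split the groups into blocks of size $\lceil q/\Lambda\rceil$, the last possibly smaller. The number of blocks is at most
$$1+K\Lambda/q\le1+2\Lambda k^2/p\le3\Lambda^3 .$$
Pass from one prior to the other one block at a time. (The proof in [1] changes one coordinate at a time, which is why it has $\log p$ in place of $L$.) At each step, the other blocks are added to the data by the same Markov kernel under both laws, so they can be ignored.

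Within a block, $4J|\langle\theta,\theta'\rangle|\le S\log\Lambda$, where $S$ counts the groups in which the two draws choose the same pair. We have
$$\mathbb E\Lambda^S\le(1+\Lambda/q)^{q/\Lambda+1}\le6\Lambda.$$
By Lemma 3(b), the total distance is at most $3\Lambda^3\big(2e^{-u}+2^{-u/2}\sqrt{6\Lambda}\big)$. This is at most $\alpha$ when $C_1$ is large. ∎

### 2.4 Conclusion

We first show that $\rho^2\gtrsim\Psi/n$. Use (B0), for which $J\asymp n$.

For $k>\sqrt p$ this is Lemma 5, unless $k$ is bounded. In that case $\Psi$ is bounded. Take $k$ padding entries and one further entry equal to $0$ or $c/\sqrt n$. This two-point comparison gives $\rho^2\gtrsim1/n$.

For $k\le\sqrt p$, take $k$ padding entries and compare the zero signal with $\pi(\Delta,\lfloor(p-k)/\Delta\rfloor,r)$. Since $\mathrm{TV}(Q_r,Q_0)\le Cr^2\sqrt n$, (3) gives $n\rho^2\gtrsim\min\{\psi_0(\Delta),\sqrt n\}$. Now use Lemma 5 and $\Psi\le\Psi_1+\min\{\psi_0(\Delta),\sqrt n\}$.

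This proves the lower bound when $\mathcal E$ is bounded. Assume from now on that $\mathcal E$ exceeds a large constant. As $k\le n$, we have $e^{\mathcal E}\le ep/k$. Hence $p\ge8k$ and $q_0\ge(ep/k)^{1/3}$. Let $C_2$ be a large constant depending only on $\alpha$.

*Case $p\ge C_2k^3$.* Apply Lemma 4 with $q=q_0$ and $\tau^2=q_0^{k/(2n)}\ge e^{\mathcal E/6}$, once with $s=k$ and once with $s=k+D$. Both laws of $(W,N)$ have $\chi^2$ divergence at most $e^{2k/\sqrt{q_0}}-1$ from the law in which $N\sim N(0,\tau^2I_n)$ is independent of the design. For large $C_2$ the two mixtures are therefore within $2\alpha$. Thus
$$\rho^2\gtrsim(\tau^2-1)\frac D{k+D}\gtrsim e^{\mathcal E/6}\frac{\Delta}{k+\Delta}.$$

*Case $p<C_2k^3$.* Now $e^{\mathcal E}\le eC_2k^2\le eC_2n^2$, so $k$ is large. Use (B1). Since $s_0\ge k/3$, we have $\tau^2\ge e^{\mathcal E/18}$, and
$$n/J\gtrsim\min\{\tau^2,\ n/\log(en)\}\gtrsim e^{\mathcal E/18}.$$
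Also $n\le k\log(ep/k)\lesssim k^2$. If $k\le\sqrt p$, this gives $\sqrt n\lesssim\psi_0(k)$. So $\Psi\lesssim\Psi_1$ in all cases. Lemma 5 yields $\rho^2\gtrsim e^{\mathcal E/18}\min\{\Psi/n,D/k\}$, and $D/k\ge\Delta/(k+\Delta)$. ∎

## 3. Proof of the upper bound in Theorem 1

Take $\sigma=1$ and $\alpha=\gamma/20$. Constants may depend on $\alpha$. We reduce the problem to the following result.

**Sequence-model test** ([2, Table 1, Proposition 1 and Section 2.2]). For $Z\sim N(\mu,I_p)$ there is a level-$\alpha$ test of $\|\mu\|_0\le k$, not depending on $\Delta$, that has power at least $1-\alpha$ if either of the following holds.

- (S1) $\|\mu\|_0\le k+\Delta$ and $d_k(\mu)^2\ge C\psi$.
- (S2) $\mu_{(k+i)}^2\ge C\log(2+\max(k,\sqrt p)/i)$ for some $i\ge1$.

Split the sample into $n_1=n-\lfloor n/4\rfloor$ rows $(X_1,Y_1)$, then $m=\lfloor n/4\rfloor-1$ rows $(X_2,Y_2)$, and one spare row. The spare row supplies an independent vector $x_0\sim N(0,I_p)$.

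### 3.1 A pilot estimator

Let $\hat\theta$ minimize $\|Y_1-X_1\vartheta\|$ over $k$-sparse $\vartheta$. Let $\theta^0$ keep the $k$ largest entries of $\theta$, and put $d=d_k(\theta)$. Let $\mathcal F$ be a fixed family of $k$-subsets of $\{1,\dots,p\}$. With probability at least $1-\alpha$,
$$\operatorname{supp}\hat\theta\text{ lies in a member of }\mathcal F\ \Longrightarrow\ \|\hat\theta-\theta^0\|^2\le C|\mathcal F|^{8/n}(1+d^2).\tag{4}$$

To see this, we may assume $k\ge1$. By minimality, $\|X_1(\hat\theta-\theta^0)\|\le2\|Y_1-X_1\theta^0\|$, and $\|Y_1-X_1\theta^0\|^2\sim(1+d^2)\chi^2_{n_1}$. The vector $\hat\theta-\theta^0$ lies in one of $|\mathcal F|$ fixed subspaces of dimension $k+1$. The least singular value of an $N\times j$ standard Gaussian matrix, $N\ge j\ge2$, satisfies [9, Proposition A.3]
$$\mathbb P(s_{\min}\le t)\le\big(e\sqrt N\,t/(N-j+1)\big)^{N-j+1}.$$
Since $n_1-k\ge n/4$, a union bound gives (4). For the family of all $k$-subsets, $|\mathcal F|^{8/n}\le e^{8\mathcal E}$.

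### 3.2 Simulating the sequence model

For a large constant $K$, define the observable quantities
$$R=Y_2-X_2\hat\theta,\qquad s=\frac{K\|R\|}m,\qquad Z=\frac{\hat\theta+X_2^\top R/m}{s}+\sqrt{1-K^{-2}}\;x_0 .$$
For the analysis, put
$$\tau^2=1+\|\theta-\hat\theta\|^2,\quad w=(\theta-\hat\theta)/\tau,\quad \chi=\|R\|/\tau,\quad z=\chi-m/\chi,\quad \mu=\theta/s.$$
Condition on $\hat\theta$ and $R$. Gaussian conditioning gives $X_2^\top R/\|R\|\sim N(\chi w,I-ww^\top)$. Hence
$$Z\sim N\big(\mu+zw/K,\ I-ww^\top/K^2\big).$$

Since $\chi^2\sim\chi_m^2$, we have $|z|\le C$ with probability at least $1-\alpha$. We work on this event. It implies $\chi^2\asymp m$ and $s^2\asymp\tau^2/n$.

As $\|w\|\le1$, the conditional law of $Z$ is within total variation distance $C/K\le\alpha$ of $N(\mu,I_p)$. We may therefore treat $Z$ as exactly $N(\mu,I_p)$, whatever the quality of the pilot.

### 3.3 An extra test for $k\le\sqrt p$

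Put $\nu=\mu-\hat\theta/s$, $U=Z-\hat\theta/s\sim N(\nu,I_p)$ and $\hat Q=(\|R\|^2/m-1)/s^2$. Then
$$\big|\hat Q-\|\nu\|^2\big|=\frac{m|z|}{K^2\chi}\lesssim\sqrt n,\qquad\|\nu\|^2\lesssim n.$$
If $k=0$, then $\nu=\mu$, and we reject when $\hat Q>C\sqrt n$.

If $k\ge1$, we subtract a thresholded quadratic statistic in the spirit of [10]. Let $t^2=32\log(1+\sqrt p/k)\ge16$, $A=\sqrt n+kt^2$ and $\xi\sim N(0,1)$. Define
$$T=\hat Q-\sum_j\big[(U_j^2-t^2)_+-\mathbb E(\xi^2-t^2)_+\big].$$
Its mean is $\sum_jg(\nu_j)+O(\sqrt n)$, where
$$g(x)=\mathbb E\min\{(x+\xi)^2,t^2\}-\mathbb E\min\{\xi^2,t^2\}.$$

The function $g$ is even and increases on $[0,\infty)$. With $\phi$ the standard normal density,
$$g''(x)=2\big[\mathbb P(|x+\xi|\le t)-t\phi(t-x)-t\phi(t+x)\big]\ge1\qquad\text{for }|x|\le t/2 .$$
Thus $\min(x^2,t^2)/8\le g(x)\le t^21_{x\ne0}$.

We have $(x+\xi)^21_{|x+\xi|>t}\le4x^2+4\xi^21_{|\xi|>t/2}$. The Gaussian Poincaré inequality therefore gives
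$$\operatorname{Var}T\lesssim\|\nu\|^2+pe^{-t^2/16}\lesssim n+k^2\le A^2 .$$
Under the null, $\nu$ is $2k$-sparse. So the test $T>CA$ has level $\alpha$. It has power $1-\alpha$ if $\sum_j\min(\nu_j^2,t^2)\ge C'A$.

Suppose that neither this last condition nor (S2) holds. Since $\mu$ and $\nu$ differ in at most $k$ places, $\sum_j\min(\mu_j^2,t^2)\lesssim A$. In particular, the number $N$ of indices with $|\mu_j|>t$ is $O(A/t^2)$. Hence
$$d_k(\mu)^2\lesssim A+\sum_{i\le N}\log(2+\sqrt p/i)\lesssim A+(N+k)t^2\lesssim\sqrt n+\psi_0(k).$$

Combining this test with the sequence-model test, we obtain the following for every $k$. The conditional level is at most $2\alpha$. The conditional power is at least $1-\alpha$ whenever $\theta$ is $(k+\Delta)$-sparse and
$$d^2/s^2\ge C\Psi.\tag{5}$$

### 3.4 Conclusion

We also reject if $ns^2>Ce^{8\mathcal E}$. Under the null, (4) shows that this does not happen on the events considered above. Under the alternative, either this test rejects or $s^2\le Ce^{8\mathcal E}/n$. By (5), the combined test therefore succeeds when
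$$d^2\ge Ce^{8\mathcal E}\Psi/n.\tag{6}$$

Now let $d^2\ge C_1\mathcal R(19)$, where $C_1$ is large, and put $x=c_1e^{-10\mathcal E}$ for a small constant $c_1$. Condition (6) holds if the minimum in $\mathcal R$ equals $\Psi/n$. It also holds if $\Delta>xk$, because $\Psi/n\le e^{\mathcal E}$.

In the remaining case, $\Delta\le xk$ and $d^2\ge C_1e^{19\mathcal E}\Delta/(2k)$. We show that the pilot is then more accurate. Each nonzero entry of $\theta^0$ has square at least $d^2/\Delta$. By (4), the number of these entries missed by the support of $\hat\theta$ is at most
$$Ce^{8\mathcal E}\Delta(1+d^{-2})\le j:=ke^{-2\mathcal E}.$$
Let $\mathcal F$ consist of the $k$-sets obtained from $\operatorname{supp}\theta^0$ by at most $j$ swaps. Then
$$\log|\mathcal F|\le2j\log(ep/j)\le4n\mathcal Ee^{-2\mathcal E}\le n.$$
A second application of (4) gives $\tau^2\lesssim1+d^2$. Hence $d^2/s^2\gtrsim n\min(d^2,1)$.

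Finally, $nd^2\ge C_1\Psi$, and
$$\Psi/n\le\frac\Delta n\log\frac{ep}\Delta\le x\big(\mathcal E+\log(1/x)\big).$$
The right side tends to $0$ with $c_1$, uniformly in $\mathcal E$. So (5) holds. All error probabilities together sum to less than $20\alpha=\gamma$. ∎

## 4. Proof of Theorem 2(a)

Under our assumptions, [1, Proposition 7] gives $n\rho_g^2\lesssim\sqrt p+k\log p$ for all $\Delta$. Also, [1, Corollary 1] gives $n\rho_g^2\lesssim\Delta\log p$ for $\Delta\le cn/\log p$. Put $\epsilon=p^{-\zeta/4}$. It remains to treat
$$k\sqrt\epsilon\le\Delta\le k\log^2p .$$

Let $s=k+\Delta$ and $S=\operatorname{supp}\theta$, so $|S|\le s$. Write $\lessapprox$ for inequality up to a factor $C\log^Cp$. Since $p\le n^{2-2\zeta}$, we have $s/n+n^{-1/2}\lessapprox\epsilon^2$. All events used below have probability $1-o(1)$, uniformly in the parameters.

We use the following standard bound [11, Section 4.7] for the sample covariance $\hat\Sigma$ of $m=\lfloor n/2\rfloor$ rows. For a fixed subspace of dimension $j$ and $j+x\le m$, with probability at least $1-2e^{-x}$,
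$$|a^\top(\hat\Sigma-\Sigma)a'|\le C\sqrt{(j+x)/n}\quad\text{for all unit }a,a'\text{ in the subspace.}\tag{7}$$
We also use $\|\hat\Sigma\|\lesssim p/n$.

### 4.1 Debiasing

On the first $m$ rows, let $\hat\theta$ be the $s$-sparse least-squares estimator, and let $\hat\sigma^2$ be its mean squared residual. Let $\Pi_U$ project onto the span of the columns in $U$. Then
$$\|X(\hat\theta-\theta)\|\le2\sigma\max_{|U|\le2s}\|\Pi_U\varepsilon\|\lesssim\sigma\sqrt{s\log p}.$$
Together with (7), this gives $\|\hat\theta-\theta\|^2\lessapprox\sigma^2s/n$. It also shows that $\kappa=\sigma/\hat\sigma$ satisfies $|\kappa^2-1|\lessapprox\epsilon^2$.

From now on, $X,Y,\hat\Sigma$ refer to the next $m$ rows. Following the feasibility idea of Javanmard and Montanari [12], choose a symmetric matrix $M$, depending only on $X$, with spectrum in $[\eta^{-1},\eta]$ and
$$\max_{|U|,|V|\le2s}\|(M\hat\Sigma-I)_{U,V}\|\le C\sqrt{\frac{s\log p}n},\qquad\max_{a,b}|(M\hat\Sigma M-M)_{ab}|\le C\sqrt{\frac{\log p}n}.$$
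By (7) and a union bound, $\Sigma^{-1}$ is feasible. Take the feasible matrix of least Frobenius norm. Define
$$w_j^2=\frac{(M\hat\Sigma M)_{jj}}m\asymp\frac1n,\qquad Z_j=\frac{\hat\theta_j+\big(MX^\top(Y-X\hat\theta)\big)_j/m}{\hat\sigma w_j}.$$

Condition on the first half of the sample and on $X$. Then $Z=x+\kappa\xi$ with $x=\mu+b$, where
$$\mu_j=\frac{\theta_j}{\hat\sigma w_j},\qquad b_j=\frac{\big((M\hat\Sigma-I)(\theta-\hat\theta)\big)_j}{\hat\sigma w_j},$$
and $\xi\sim N(0,\Gamma)$ for a correlation matrix $\Gamma$. The constraints on $M$ give
$$\|\Gamma\|\lesssim p/n,\qquad\max_a\sum_{a'}\Gamma_{aa'}^4\lesssim1+\frac{p\log^2p}{n^2}\lesssim1,\qquad\max_{|U|\le s}\|b_U\|^2\lessapprox k\epsilon^2.\tag{8}$$

In particular, all but the $s$ largest entries of $b$ are $\lessapprox\epsilon$ in absolute value. Fix an integer $r\ge3+4/\zeta$, so that $\epsilon^{r-3}\le1/p$. Then
$$\sum_j\min(1,|b_j|^r)\lessapprox k\epsilon^2.\tag{9}$$

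### 4.2 A Fourier statistic that is flat at zero

We adapt the Fourier statistics of [13, 2, 1]. The new feature is a zero of high order at the origin, which absorbs the bias and the correlations. Put $\Omega^2=\zeta\log p$ and $l=2+\lceil\log(1+k/\Delta)\rceil$. With $\operatorname{sinc}y=\sin(y)/y$, define
$$h(y)=\Big(1-\operatorname{sinc}^{2l}\frac{\Omega y}{2lr}\Big)^r .$$
Then $0\le h\le1$, $h$ vanishes to order $2r$ at $0$, and
$$1-h(y)\le r\big(2lr/(\Omega|y|)\big)^{2l}.\tag{10}$$

Since sinc is the characteristic function of a uniform law, $h(y)=\int\cos(\omega y)\,\lambda(d\omega)$ for a signed measure $\lambda$ on $[-\Omega,\Omega]$ of norm at most $2^r$. Thus $|h^{(i)}|\le2^r\Omega^i$. Define
$$f(y)=\int e^{\omega^2/2}\cos(\omega y)\,\lambda(d\omega),\qquad F=\sum_jf(Z_j).$$

The function $h_\kappa(y)=\mathbb Ef(y+\kappa\xi_1)$ has the expansion
$$h_\kappa=\sum_{a\ge0}\frac{(\kappa^2-1)^a}{2^aa!}\,h^{(2a)}.$$
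It follows that $|h_\kappa-h|\lessapprox\epsilon^2$, and that
$$|h_\kappa^{(i)}(y)|\lessapprox\min(1,|y|^r)+1/p\qquad(0\le i\le3).\tag{11}$$
For (11), apply Taylor's formula to the terms with $i+2a\le r$. The other terms sum to $\lessapprox\epsilon^{r-3}$. By (9) and (11),
$$\Big|\mathbb EF-\sum_{j\in S}h(x_j)\Big|\lessapprox k\epsilon^2.$$

For the variance, the normalized degree-$i$ Hermite coefficient of $f(x_j+\kappa\,\cdot)$ is $c_{ij}=\kappa^ih_\kappa^{(i)}(x_j)/\sqrt{i!}$. Writing $\Gamma^{\circ i}$ for the entrywise power,
$$\operatorname{Var}F=\sum_{i\ge1}c_i^\top\Gamma^{\circ i}c_i .$$

- For $i\le3$, Schur's inequality gives $\|\Gamma^{\circ i}\|\le\|\Gamma\|\lesssim p/n$. By (9) and (11), $\|c_i\|^2\lessapprox k$.
- For $i\ge4$, the row sums in (8) give $\|\Gamma^{\circ i}\|\lesssim1$. Also $\sum_i\|c_i\|^2\le p\|f\|_\infty^2\lesssim p^{1+\zeta}$.

Thus $\operatorname{Var}F\lessapprox p^{1+\zeta}\le k^2\epsilon^4$. By Chebyshev's inequality, with probability $1-o(1)$,
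$$\Big|F-\sum_{j\in S}h(x_j)\Big|\le k\epsilon.\tag{12}$$

### 4.3 The test

Let $Z_j'=(|Z_j|-3\sqrt{\log p})_+$. Reject if $F>k+k\epsilon$ or $d_k(Z')^2>k\epsilon$. Work on the event where (12) holds and $\kappa\|\xi\|_\infty\le2\sqrt{\log p}$.

Under the null, $F\le k+k\epsilon$. For $j\notin S$ we have $Z_j'\le(|b_j|-1)_+$, so $d_k(Z')^2\lessapprox k\epsilon^2$ by (8). The test accepts.

Conversely, suppose that the test accepts. Let $y_i$ be the $(k+i)$-th largest absolute entry of $x_S$. For $4k\epsilon\le i\le\Delta$, (12) gives $\sum_{j\in S}h(x_j)\le k+i/2$. Applying (10) to the $k+i$ largest entries yields
$$y_i^2\le\Big(\frac{2lr}\Omega\Big)^2\big(2r(1+k/i)\big)^{1/l}\lesssim\frac{l^2}{\log p}\sqrt{\frac\Delta i}.$$
For $i<4k\epsilon$, use $y_i\le Z'_{(k+i)}+5\sqrt{\log p}$. Summing over $i$ and using (8),
$$\frac{n\,d_k(\theta)^2}{\sigma^2}\lesssim d_k(\mu)^2\le2\sum_{i\le\Delta}y_i^2+2\|b_S\|^2\lesssim\frac{\Delta l^2}{\log p}+k\epsilon\log p\lesssim\frac{\Delta l^2}{\log p}.$$
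The last step uses $\Delta\ge k\sqrt\epsilon$. Since $l\asymp\log(2+k/\Delta)$, part (a) follows. ∎

## 5. Proof of Theorem 2(b)

For $\Delta<32k$ the claim follows from Theorem 1, so assume $\Delta\ge32k$. We hide a dense vector in a rank-two perturbation of the covariance. Perturbing an unknown $\Sigma$ to obtain lower bounds is an idea used in [14, 15]. The term $\sqrt{k\Delta}/\log p$ parallels the unknown-variance rate in [2].

Describe one observation by $y\sim N(0,1)$ and $x\mid y\sim N(yv,\Gamma)$. This is a regression model with
$$\Sigma=\Gamma+vv^\top,\qquad\sigma^2=(1+v^\top\Gamma^{-1}v)^{-1},\qquad\theta=\sigma^2\Gamma^{-1}v.\tag{13}$$

### 5.1 Two measures with matching moments

For a small constant $c_2$, put
$$d=\lfloor p/2\rfloor,\qquad\kappa=4d/\Delta\ge2,\qquad m=\lceil6\log p\rceil,\qquad M^2=m/(4e),$$
$$b^2=\min\Big\{\sqrt{\frac k\Delta}\,\frac{M^2}{m^2},\ \frac{c_2k\log p}\Delta\Big\}.$$
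It suffices to prove $n\rho_g^2\gtrsim\Delta b^2$.

Let $U_t$ be the uniform law on $\{\pm t\}$. The signed measure
$$U_b+(\kappa-1)\delta_0-\kappa U_{b/\sqrt\kappa}$$
annihilates polynomials of degree at most $3$. Its $j$-th moment lies in $[0,b^j]$.

For a polynomial $P$ of degree at most $m$, V. Markov's coefficient inequality gives $|P^{(j)}(0)|\le(m/M)^j\sup_{[-M,M]}|P|$. On these polynomials the signed measure therefore defines a functional of norm at most
$$\sum_{j\ge4}(bm/M)^j/j!\le(bm/M)^4\le k/\Delta.$$
By Hahn–Banach, this functional is represented by a signed measure $\nu$ on $[-M,M]$ with $\|\nu_+\|=\|\nu_-\|\le k/\Delta$. Hence the probability measures
$$\mu_0=\frac{\kappa U_{b/\sqrt\kappa}+\nu_+}{\kappa+\|\nu_+\|},\qquad\mu_1=\frac{U_b+(\kappa-1)\delta_0+\nu_-}{\kappa+\|\nu_+\|}$$
share their first $m$ moments.

### 5.2 The priors

Use two blocks of $d$ coordinates. Put $s=\lfloor k/2\rfloor$, $q=\lfloor d/s\rfloor$, $c_1=\zeta/20$ and $r^2=c_1s\log(p)/n$.

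On the first block draw $\beta\sim\pi(s,q,1)$. On the second draw a vector $z$ with i.i.d. entries, from $\mu_0$ under the null and from $\mu_1$ under the alternative. Set
$$v=r\beta+z/\sqrt n.$$
In both cases $\mathbb E\|v\|^2\lesssim k\log(p)/n=o(1)$.

*Alternative.* Take $\Gamma=I$. The number of nonzero $z_j$ is binomial with mean at most $\Delta/2$. The number with $|z_j|=b$ is binomial with mean at least $\Delta/8$. With probability $1-o(1)$, these numbers are at most $\Delta$ and at least $\Delta/16\ge2k$, respectively. By (13), with probability $1-o(1)$, the matrix $\Sigma$ is admissible, $\theta$ is $(k+\Delta)$-sparse, and $d_k(\theta)^2/\sigma^2\gtrsim\Delta b^2/n$.

*Null.* Write $z/\sqrt n=t+\lambda ru$. Here $t$ collects the entries drawn from the component $\nu_+$. The vector $u$ has entries $\pm d^{-1/2}$ on the rest of the second block, and
$$\lambda^2=\frac{db^2}{\kappa nr^2}\le c_2/c_1 .$$
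Take $\Gamma=(I+\lambda u\beta^\top)(I+\lambda\beta u^\top)$. Since $\beta,u,t$ are mutually orthogonal, $\Gamma(r\beta+t)=v$. So $\theta$ is proportional to $r\beta+t$.

The support size of $t$ is binomial with mean at most $k/4$. The spectrum of $\Gamma$ lies in $[(1-\lambda)^2,(1+\lambda)^2]$. For small $c_2$, with probability $1-o(1)$, the vector $\theta$ is $k$-sparse and $\Sigma$ is admissible.

### 5.3 The mixtures are close

Under both priors $Y\sim N(0,I_n)$. Condition on $Y$. With probability $1-o(1)$, $R=\|Y\|\le\sqrt{2n}$, and we assume this. After a rotation, the rows of $X$ become one vector $w\sim N(Rv,\Gamma)$ and $n-1$ independent $N(0,\Gamma)$ vectors. We turn the null mixture into the alternative mixture in three steps.

*Step 1: replace the covariance of $w$ by $I$.* The Kullback–Leibler divergence is $\lambda^2\|u\|^2/2$. By Pinsker's inequality, the cost in total variation is at most $\lambda/2$.

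*Step 2: replace the covariance of the other rows by $I$.* The likelihood ratio of $N(0,\Gamma)$ to $N(0,I)$ is
$$\exp\big(\lambda\langle\beta,x\rangle\langle u,x\rangle-\lambda^2\|u\|^2\langle\beta,x\rangle^2/2\big).$$
Let $(\beta,u)$ and $(\beta',u')$ be two independent draws from the posterior given $w$. Put $A=\langle\beta,\beta'\rangle$ and $B=\langle u,u'\rangle$. Integrate over the second block of $x$ and then the first. For $\lambda^2\le1/5$, the product of the two likelihood ratios has mean
$$\big((1-\lambda^2AB)^2-\lambda^4B^2\big)^{-1/2}\le e^{|AB|+B^2}.$$
The $\chi^2$ divergence for this step is therefore at most $\mathbb Ee^{n(|AB|+B^2)}-1$, where the expectation includes $w$.

The prior is a product over the groups of the first block and the coordinates of the second, and the noise in $w$ is now white. So $A$ and $B$ are averages of $s$ and $d$ i.i.d. variables in $[-1,1]$, respectively. Their means are expected squared norms of posterior means, hence nonnegative. We claim that both means are $\lesssim\delta:=p^{3c_1}k/p$.

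- In one group of the first block, the observation is $w=a\,\mathbf e+\text{noise}$, where $\mathbf e$ is a signed basis vector and $a^2\le2c_1\log p$. The posterior probability of the true $\mathbf e$ is
$$\frac{e^{a\langle\mathbf e,w\rangle}}{2\sum_j\cosh(aw_j)}\le\frac{e^{a\langle\mathbf e,w\rangle}}{2q}.$$
Thus $\mathbb EA\le e^{3a^2/2}/(2q)\lesssim\delta$.

- In the second block, put $a'=Rb/\sqrt{\kappa n}$. Then $|\mathbb E[\sqrt d\,u_j\mid w_j]|\le|\tanh(a'w_j)|$. Thus $\mathbb EB\le a'^2\,\mathbb Ew_j^2\lesssim k\log^2(p)/p\lesssim\delta$.

By Hoeffding's lemma, $V_1=\sqrt s(A-\mathbb EA)$ and $V_2=\sqrt d(B-\mathbb EB)$ are $1$-subgaussian. Since $d^{-1/2}\lesssim\delta$,
$$n(|AB|+B^2)\lesssim n\delta(\delta+k^{-1/2})(1+V_1^2+V_2^2).$$
Using $k\le n$ and $n^{3/2+\zeta}\le p\le n^2$,
$$n\delta(\delta+k^{-1/2})\le2p^{6c_1}n^{3/2}/p\le2p^{6c_1-\zeta/2}\to0 .$$
So this step costs $o(1)$.

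*Step 3: replace $\mu_0$ by $\mu_1$.* Only the second block of $w$ now depends on $z$. The laws of $Rz_j/\sqrt n$ are supported on $[-\sqrt2M,\sqrt2M]$ and share $m$ moments. By the Hermite expansion of the Gaussian likelihood ratio, the squared total variation distance in each coordinate is at most
$$\sum_{j>m}(2M^2)^j/j!\le2^{-m}\le p^{-4}.$$
This step costs at most $1/p$.

The two mixtures are within $\lambda/2+o(1)$ in total variation. For small $c_2$ and large $n$, every test has risk larger than $\gamma$. Hence $n\rho_g^2\gtrsim\Delta b^2$. ∎
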